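# A short proof that the Samuel slope computes H-ord

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benito, Bravo and Encinas expressed the resolution invariant H-ord of a singular point in terms of the Samuel slope of its local ring and Hironaka's order function. We give a short proof of their theorem which, apart from the construction defining these invariants, uses only textbook commutative algebra. The argument also gives étale invariance of the Samuel slope for all Noetherian local rings, and a sharp upper bound for Hironaka's order at closed points.

## 1. Introduction

Let $X$ be an equidimensional variety of dimension $d$ over a perfect field $k$ of characteristic $p\ge 0$. Let $\zeta\in X$ be a point of multiplicity $m>1$, not necessarily closed. Write

$$\sigma=\operatorname{SSl}(\mathcal O_{X,\zeta}),\qquad H=\operatorname{H-ord}^{(d)}_X(\zeta),\qquad \omega=\operatorname{ord}^{(d)}_X(\zeta)$$

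for the Samuel slope, the Benito–Villamayor invariant and Hironaka's order. Their definitions are recalled in §2.

**Theorem A** (Benito–Bravo–Encinas [1, Theorem 8.12]).

- *If $\sigma=1$, then $1=\sigma=H\le\omega$. If in addition $\zeta$ is closed, then $\omega=1$.*
- *If $\sigma>1$, then $H=\min\{\sigma,\omega\}$.*

We prove the following stronger statement.

**Theorem B.**

**(a)** $1\le \sigma=H\le\omega$.

**(b)** *Suppose that $\zeta$ is closed. If $p=0$, then $\omega=\sigma$. If $p>0$, then*
$$\omega\le\sigma+\frac{\sigma-1}{p-1}.$$

Part (a) gives all of Theorem A except the assertion about closed points, which is the case $\sigma=1$ of (b).

### Previous work

The proof in [1] treats four cases (closed or non-closed, extremal or non-extremal), with further subcases. It uses $p$-presentations, the cleaning process and Theorem 4.4 of [3], and a finiteness theorem for elimination algebras. Étale invariance of the Samuel slope was not available there in general. Non-closed points are therefore handled through an auxiliary closed point and an approximation argument [1, Proposition 3.11].

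Bravo, Encinas and Guillán-Rial later proved étale invariance for excellent, equidimensional, equicharacteristic local rings [5, Theorem 5.5]. Their main tools are finite-transversal projections and Hickel's formula [7].

The strongest earlier result I know is in [2], where Benito, Bravo and Encinas obtain statement (a), and $\omega=\sigma$ in characteristic zero. That paper builds on [1] and [5], and its introduction names Cossart–Piltant expansions and Hickel's formula as its tools.

### What is new

Statement (a) is not new; the main contribution here is its proof and that of Theorem A. No result of [1], [2] or [5] is used. There are three simplifications.

1. We read the Samuel slope from the embedding dimensions of the quotients $A/\{\bar\nu\ge a\}$. Étale invariance is then a base change, and the comparison with a presentation is Nakayama's lemma. This replaces the approximation arguments and the four cases.
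2. One weight estimate shows that the minimum with the elimination order, in the definition of H-ord, is redundant. No $p$-presentations or normal forms are needed.
3. At a closed point, a single Hasse derivative of one equation bounds $\omega$ from above.

To my knowledge, the inequality in (b) for $p>0$ and $\sigma>1$ is new, and so is Lemma 1 in its stated generality.

Two known ingredients are reproved in a few lines each. Lemma 2 is Hickel's formula in the form used in [5], and Lemma 5 comes from Villamayor's elimination theory [11]. The use of weighted initial forms and translations goes back to Hironaka [8].

## 2. Definitions and standard facts

### The Samuel slope

Let $(A,\mathfrak m)$ be a Noetherian local ring of dimension $r$ and embedding dimension $r+t$, with $t>0$. For $g\in A$ put

$$\bar\nu(g)=\lim_{N\to\infty}\tfrac1N\sup\{l: g^N\in\mathfrak m^l\}.$$

The *Samuel slope* [1, Definition 3.3] is

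$$\operatorname{SSl}(A)=\sup\ \min\{\bar\nu(z_{r+1}),\dots,\bar\nu(z_{r+t})\}\in[1,\infty],$$

where the supremum is over all minimal generating sets $z_1,\dots,z_{r+t}$ of $\mathfrak m$.

We use two standard facts.

**(F1)** For positive integers $b,c$, one has $\bar\nu(g)\ge b/c$ if and only if $g^c\in\overline{\mathfrak m^b}$. Equivalently, $gT^b\in A[T]$ is integral over $A[\mathfrak mT^c]$. See [9, Corollary 6.9.1 and Proposition 5.2.1].

**(F2)** Let $\widetilde C$ be the integral closure of a ring $C$ in a ring $E\supset C$. If $E$ is $\mathbb N$-graded and $C$ is a graded subring, then $\widetilde C$ is graded [9, Theorem 2.3.2]. If $C'$ is a localization of an étale $C$-algebra, then $C'\otimes_C\widetilde C$ is the integral closure of $C'$ in $C'\otimes_CE$ [10, Tags 03GE and 0307].

### Presentations

Both $H$ and $\omega$ are defined through Villamayor's presentation of the multiplicity [12, Lemma 5.2 and Theorem 6.8], taken at a closed point of $\overline{\{\zeta\}}$ of multiplicity $m$. It provides:

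- an étale neighbourhood $(\operatorname{Spec}B_0,\zeta')$ of $(X,\zeta)$;
- a smooth $k$-domain $S_0$ and a finite torsion-free extension $S_0\subset B_0=S_0[\theta_1,\dots,\theta_e]$ of generic rank $m$.

The minimal polynomial $f_i$ of $\theta_i$ over $K=\operatorname{Frac}S_0$ lies in $S_0[x_i]$. Its order at the image of $\zeta'$ in $\operatorname{Spec}S_0[x_i]$ equals its degree $n_i$.

Let $(S,\mathfrak n,\kappa)$ be the local ring of $S_0$ at the image of $\zeta'$, and let $\nu$ be its $\mathfrak n$-adic valuation. Put $B=B_0\otimes_{S_0}S$ and $R=S[x_1,\dots,x_e]$.

The *slope* of a monic polynomial $f=x^n+a_1x^{n-1}+\dots+a_n\in S[x]$ is

$$\operatorname{sl}(f)=\min_j \nu(a_j)/j.$$

By the Newton polygon, this is the least value of a root of $f$, for any extension of $\nu$ to $\overline K$. In particular, for monic $f,h\in S[x]$,

$$f\mid h\ \Longrightarrow\ \operatorname{sl}(f)\ge \operatorname{sl}(h).\tag{1}$$

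### The invariants $\omega$ and $H$

Let $\bigoplus_{l\ge0}J_lW^l$ be the differential Rees algebra generated by the $f_iW^{n_i}$. Thus $(J_l)_{l\in\mathbb Z}$ is the smallest family of ideals of $R$ with $J_l=R$ for $l\le0$ and

$$f_i\in J_{n_i},\qquad J_lJ_{l'}\subset J_{l+l'},\qquad D(J_l)\subset J_{l-j}\tag{2}$$

for every $k$-linear differential operator $D$ of order at most $j$. The elimination algebra is its intersection with $S[W]$, and $\omega$ is the order of that algebra [1, 6.5 and 6.8]:

$$\omega=\inf\{\nu(g)/l:\ l\ge1,\ g\in J_l\cap S\}.$$

Define $\omega_i$ in the same way from the single polynomial $f_i\in S[x_i]$. Then, by definition ([3], [4]; see [1, 7.4–7.6 and 7.17]),

$$H=\min_i\ \sup_{s\in S}\ \min\{\operatorname{sl}(f_i(x_i+s)),\ \omega_i\}.$$

These numbers are known not to depend on the presentation. Our proof works with any presentation. Put

$$\delta_i=\sup_{s\in S}\operatorname{sl}(f_i(x_i+s)),\qquad \delta=\min_i\delta_i,$$

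so that

$$H=\min_i\min\{\delta_i,\omega_i\}.\tag{3}$$

### A normalization

A *translation* replaces $\theta_i$ by $\theta_i-s$ and $f_i(x_i)$ by $f_i(x_i+s)$, for some $s\in S$. It comes from an $S$-automorphism of $R$, so it changes none of $\omega,\omega_i,\delta_i$.

The reduction of $f_i$ in $\kappa[x_i]$ has degree $n_i$ and vanishes to order at least $n_i$ at a point. It is therefore the $n_i$-th power of a linear polynomial. After a translation, the image of $\zeta'$ is the maximal ideal $(\mathfrak n,x_i)$, and $f_i\in(\mathfrak n,x_i)^{n_i}$. That is,

$$\operatorname{sl}(f_i)\ge1\quad\text{for all }i.\tag{4}$$

In particular $\delta\ge1$, and the $\theta_i$ are nilpotent modulo $\mathfrak nB$. Hence $B$ is local, with maximal ideal $\mathfrak M=(\mathfrak n,\theta_1,\dots,\theta_e)$ and residue field $\kappa$. So $B$ is the local ring at $\zeta'$.

## 3. Proof of Theorem B(a)

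For $(A,\mathfrak m)$ as in §2 and rational $a>0$, consider the ideal and the vector space

$$I_a(A)=\{g\in A:\bar\nu(g)\ge a\},\qquad V_a(A)=\mathfrak m/(\mathfrak m^2+I_a(A)).$$

A minimal generating set of $\mathfrak m$ with $t$ members in $I_a(A)$ exists exactly when the image of $I_a(A)$ in $\mathfrak m/\mathfrak m^2$ has dimension at least $t$. The definition of the Samuel slope therefore reads

$$\operatorname{SSl}(A)=\sup\{a\in\mathbb Q_{>0}:\ \dim V_a(A)\le\dim A\}.\tag{5}$$

**Lemma 1.** *Let $(A,\mathfrak m)\to(A',\mathfrak m')$ be a local homomorphism of non-regular Noetherian local rings, with $A'$ a localization of an étale $A$-algebra. Then $\operatorname{SSl}(A)=\operatorname{SSl}(A')$.*

*Proof.* The map is flat, $\mathfrak m'=\mathfrak mA'$, and $\dim A'=\dim A$. Write $a=b/c$. By (F1) and (F2), $I_a(A)T^b$ is the degree $b$ part of the integral closure of $A[\mathfrak mT^c]$ in $A[T]$. The same holds for $A'$.

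Since $A'\otimes_AA[\mathfrak mT^c]=A'[\mathfrak m'T^c]$, (F2) gives $I_a(A')=I_a(A)A'$. By flatness,
$$V_a(A')=V_a(A)\otimes_{A/\mathfrak m}A'/\mathfrak m'.$$
Now apply (5). ∎

Thus $\sigma=\operatorname{SSl}(B)$. From now on $\bar\nu$, $I_a$ and $V_a$ refer to $(B,\mathfrak M)$.

**Lemma 2** (Hickel's formula). *If $\theta\in B$ has minimal polynomial $f\in S[x]$ over $K$, then $\bar\nu(\theta)=\operatorname{sl}(f)$. In particular $\bar\nu=\nu$ on $S$.*

*Proof.* Fix positive integers $b,c$ and put $C=S[\mathfrak nT^c]$. We claim that

$$\theta T^b\text{ is integral over }C\iff \operatorname{sl}(f)\ge b/c.\tag{6}$$

Write $f=x^n+\sum_j a_jx^{n-j}$. If $\operatorname{sl}(f)\ge b/c$, then each $a_jT^{bj}$ is integral over $C$, because its $c$-th power lies in $C$. The equation $T^{bn}f(\theta)=0$ then shows that $\theta T^b$ is integral over $C$.

Conversely, take an integral equation of degree $N$ for $\theta T^b$ over $C$. Its coefficient of $T^{bN}$ is an equation $h(\theta)=0$, with $h\in S[x]$ monic and $\operatorname{sl}(h)\ge b/c$. Since $f\mid h$, (1) gives $\operatorname{sl}(f)\ge b/c$. This proves (6).

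By (4) and (6), each $\theta_iT^c$ is integral over $C$. So is $B$, and hence so is $B[\mathfrak MT^c]$. By (F1), the left side of (6) is therefore equivalent to $\bar\nu(\theta)\ge b/c$. As $b/c$ is arbitrary, $\bar\nu(\theta)=\operatorname{sl}(f)$. ∎

**Lemma 3.** $\operatorname{SSl}(B)=\delta$.

*Proof.* Let $a>1$ be rational, and consider the $\kappa$-linear map
$$\phi:\mathfrak n/\mathfrak n^2\longrightarrow V_a.$$
Elements of $\mathfrak M^2+I_a$ have $\bar\nu>1$, and $\bar\nu=\nu$ on $S$. Hence $\phi$ is injective. Its source has dimension $\dim S=\dim B$. Therefore

$$\begin{aligned}
\dim V_a\le\dim B&\iff \phi\text{ is surjective}\\
&\iff S\to B/I_a\text{ is surjective}\\
&\iff \text{for each }i\text{ there is }s\in S\text{ with }\bar\nu(\theta_i-s)\ge a\\
&\iff \text{for each }i\text{ there is }s\in S\text{ with }\operatorname{sl}(f_i(x_i+s))\ge a.
\end{aligned}$$

The second equivalence is Nakayama's lemma: a finite local homomorphism with trivial residue field extension is surjective exactly when it is surjective on cotangent spaces. The third holds because the $\theta_i$ generate $B$ as an $S$-algebra. The fourth is Lemma 2.

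Both $\operatorname{SSl}(B)$ and $\delta$ are at least $1$, so the lemma follows from (5). ∎

**Lemma 4.** $\omega\ge\delta$, *and* $\omega_i\ge\delta_i$ *for every* $i$.

*Proof.* Suppose that, after translations, $\operatorname{sl}(f_i)\ge a\ge1$ for all $i$. Define a valuation on $R$ by

$$w\Big(\sum_\alpha s_\alpha x^\alpha\Big)=\min_\alpha\big(\nu(s_\alpha)+a|\alpha|\big).$$

Then $w(f_i)\ge n_ia$. We claim that every differential operator $D$ of order at most $j$ satisfies

$$w(Dh)\ge w(h)-ja\qquad(h\in R).\tag{7}$$

Every $h$ is a sum of products $su_1\cdots u_N$ with $\sum_q w(u_q)\ge w(h)$, where $s\in S$ and each $u_q$ is either a variable $x_i$ or a regular parameter of $S$. In both cases $w(u_q)\le a$. It suffices to show that
$$w(D(su_1\cdots u_N))\ge\sum_q w(u_q)-ja.$$
This is clear if $N=0$ or $j=0$. In general it follows by induction on $N$ from the identity $D(uh')=uD(h')+[D,u](h')$, since $[D,u]$ has order at most $j-1$.

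By (7), the ideals $\{h\in R: w(h)\ge la\}$ satisfy (2), so they contain the $J_l$. Since $w=\nu$ on $S$, we get $\omega\ge a$. The supremum of the possible values of $a$ is $\delta$, so $\omega\ge\delta$. The same argument in $S[x_i]$ gives $\omega_i\ge\delta_i$. ∎

By (3) and Lemma 4, $H=\delta\le\omega$. By Lemmas 1 and 3, $\sigma=\delta\ge1$. This proves Theorem B(a). ∎

## 4. Proof of Theorem B(b)

Choose $i$ with $\delta_i=\delta$, and write $f,x,n$ for $f_i,x_i,n_i$. For a variable $v$, the Hasse derivative $\Delta_v^jh$ is the coefficient of $u^j$ after substituting $v+u$ for $v$ in $h$. The operator $\Delta_v^j$ has order at most $j$.

To bound $\omega$ from above we need elements of the elimination algebra. The next lemma supplies them.

**Lemma 5.** *Let $g\in S[x]\cap J_b$, and let $Z^n+\chi_1Z^{n-1}+\dots+\chi_n$ be the characteristic polynomial of multiplication by $g$ on the free $S$-module $S[x]/(f)$. Then $\chi_l\in J_{lb}\cap S$.*

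*Proof.* Write the module as $S[T]/(f(T))$, extend scalars to $R$, and substitute $T=x+u$. The same characteristic polynomial is then that of multiplication by $g(x+u)$ on $R[u]/(f(x+u))$. Use the basis $1,u,\dots,u^{n-1}$.

Say that a matrix $M$ over $R$ has *level* $q$ if $M_{\alpha\beta}\in J_{q+\beta-\alpha}$ for $0\le\alpha,\beta<n$. By (2), levels add under multiplication.

The matrix $U$ of multiplication by $u$ has ones on the subdiagonal, entries $U_{\alpha,n-1}=-\Delta_x^\alpha f\in J_{n-\alpha}$ in the last column, and zeros elsewhere. So it has level $1$. Since $\Delta_x^jg\in J_{b-j}$, the matrix $\sum_j(\Delta_x^jg)U^j$ of multiplication by $g(x+u)$ has level $b$. Its principal $l\times l$ minors therefore lie in $J_{lb}$, and their sum is $\pm\chi_l$. ∎

Now let $\zeta$ be closed. By (a), we may assume that $\sigma=\delta$ is finite.

The field $\kappa$ is finite over $k$, so it is perfect and separable over $k$. A regular system of parameters $y_1,\dots,y_d$ of $S$ is thus a system of étale coordinates, and $\widehat S=\kappa[[y]]$. The Hasse derivatives in the $y_l$ preserve $S$ and define differential operators on $R$ [6, 16.11.2].

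Give each $y_l$ weight $1$ and $x$ weight $\delta$. For nonzero $h\in\kappa[[y]][x]$, let $w(h)$ be its least weight and let $\operatorname{in}(h)\in\kappa[y,x]$ be its part of that weight. Initial forms are multiplicative. (Theorem A needs only $\delta=1$, where these are the usual order and initial form.)

**Step 1: the initial form of $f$.** The slopes of translates of $f$ lie in $\frac1{n!}\mathbb Z$, so after a translation $\operatorname{sl}(f)=\delta$. Then $F=\operatorname{in}(f)$ has weight $n\delta$ and is monic of degree $n$ in $x$. Write
$$F=P^jQ,$$
where $P$ is irreducible and monic in $x$, $j\ge1$, and $P\nmid Q$.

We have $j<n$. Otherwise $F=(x-L)^n$, where $L\in\kappa[y]$ is zero or a form of degree $\delta$. Choose $s\in S$ with initial form $L$, taking $s=0$ if $L=0$. Then $\operatorname{in}(f(x+s))=x^n$. This means $\operatorname{sl}(f(x+s))>\delta$, contrary to $\delta_i=\delta$.

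**Step 2: one derivative.** If $\partial P/\partial x\ne0$, put $v=x$. This always happens when $p=0$.

Otherwise $p>0$ divides $\deg_xP$, so $n\ge pj$. Since $\kappa$ is perfect and $P$ is not a $p$-th power, there is $v\in\{y_1,\dots,y_d\}$ with $\partial P/\partial v\neq0$.

In either case, substituting $v+u$ for $v$ in $P^jQ$ gives

$$G:=\Delta_v^jF\equiv(\partial P/\partial v)^j\,Q\not\equiv0\pmod P.$$

Put $g=\Delta_v^jf\in S[x]\cap J_{n-j}$. Since $G\ne0$, we have $\operatorname{in}(g)=G$ and $w(g)=n\delta-j\,w(v)$.

**Step 3: the bound.** Apply Lemma 5 to $g$, with $b=n-j\ge1$. By the definition of $\omega$, we have $\nu(\chi_l)\ge l(n-j)\omega$. By the Cayley–Hamilton theorem, $f$ divides
$$g^n+\chi_1g^{n-1}+\dots+\chi_n.$$
If $(n-j)\omega>w(g)$, this sum has initial form $G^n$. Then $F\mid G^n$, contradicting $P\nmid G$. Hence

$$\omega\le\frac{n\delta-j\,w(v)}{n-j}=\delta+\frac{j}{n-j}\big(\delta-w(v)\big).$$

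If $v=x$, this says $\omega\le\delta$, so $\omega=\sigma$ by (a). Otherwise $w(v)=1$ and $n\ge pj$, so $\omega\le\delta+(\delta-1)/(p-1)$. Since $\delta=\sigma\ge1$, this proves Theorem B(b), and with it Theorem A. ∎

## 5. Sharpness

The bound in (b) is attained in every characteristic $p>0$. Take $f=x^p-y^N$ at the origin, with $N>p$ and $p\nmid N$. Then $\operatorname{sl}(f(x+s))=\min\{\nu(s),N/p\}$, so $\sigma=N/p$. The bound reads $\omega\le(N-1)/(p-1)$.

The differential Rees algebra is generated by the elements $D(f)W^{p-j}$, where $D$ has order at most $j<p$ [11, Theorem 3.4]. Here $D(f)\in(f)$ if $j=0$, and $D(f)\in(f,y^{N-j})$ if $j\ge1$. Also
$$\frac{N-j}{p-j}\ge\frac{N-1}{p-1}\qquad(1\le j<p).$$
After substituting $x=y^{N/p}$, every element of $J_l$ therefore has order at least $l(N-1)/(p-1)$ in $y$. Hence $\omega=(N-1)/(p-1)$.

The hypothesis that $\zeta$ is closed cannot be dropped when $p>0$. For $x^p-y_1^py_2$ at the prime $(x,y_1)$, one has $\sigma=1$ and $\omega=p/(p-1)$ [1, Example 8.14].
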